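\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prs}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Fundamental groups related to singular and open surfaces]{On fundamental groups related to singular and open surfaces: a structure theorem and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
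Friedman and Teicher proved that if a smooth surface of degree $n$ has a suitable planar degeneration, then the fundamental group of the complement of its branch curve is a quotient of $\tB_n^{(2)}$, and so is virtually solvable. We describe this group for surfaces with arbitrary singularities, from which an arbitrary curve may also be removed. No degeneration is required. We assume only that $n\ge5$ and that the surface is not covered by curves along each of which it is tangent to a $3$-space. For these surfaces we give necessary and sufficient conditions for the group to be a quotient of $\tB_n^{(2)}$, and for it to be virtually solvable. Nodal complete intersections on a quadric of rank three show that the tangency condition cannot be replaced by excluding hypersurfaces and scrolls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generic projection presents a projective surface of degree $n$ as an $n$-sheeted cover of the plane. A basic invariant of this cover is the fundamental group $G$ of the complement of its branch curve in $\C^2$. For a smooth surface in $\pp^3$ it is the braid group $B_n$ \cite{Mo1}. In higher codimension it tends to be much smaller.

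The group was computed by degeneration for $\pp^1\times\pp^1$ \cite{Mo2}, for Veronese surfaces \cite{MT} and for complete intersections \cite{Ro}. Such computations led Teicher to ask when $G$ is virtually solvable \cite{Te}. Auroux, Donaldson, Katzarkov and Yotov \cite{ADKY} observed that in the known sufficiently ample examples $G$ is a quotient of one group, $\tB_n^{(2)}$. They conjectured that, for sufficiently ample embeddings of a smooth surface, meridians with disjoint transpositions commute. Liedtke \cite{Li} computed a quotient of $G$ in which these and further relations are imposed. Friedman and Teicher \cite{FT} gave a general sufficient condition for $G$ to be a quotient of $\tB_n^{(2)}$. Their surface is smooth and has a planar degeneration, subject to several restrictions, with $\ell$ double lines and at least $\ell-n+1$ singular points of a good local type.

All of these works concern smooth, complete surfaces. Our aim is to treat singular and open ones. The surface may have arbitrary isolated singularities, multiple curves and cuspidal edges, and any curve $E$ may be deleted from it. The hypotheses on a degeneration are replaced by one condition at a general point (Definition \ref{defSpecial}). It holds if the embedding generates $2$-jets at one smooth point, and also if the surface is not covered by plane curves.

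Theorem \ref{thmMain} describes $G$ under this condition, and determines it exactly if there are no cuspidal edges and nothing is deleted. The sufficient condition of \cite{FT} is thereby replaced by a criterion: $G$ is a quotient of $\tB_n^{(2)}$ if and only if there are no cuspidal edges and the smooth affine part of the normalization has cyclic fundamental group. We also obtain a criterion for virtual solvability, valid for every $E$.

Singular surfaces have exceptions of their own. We exhibit nodal complete intersections in $\pp^4$, with simply connected smooth locus, for which $G$ contains a nonabelian free group. We do not classify the groups of all surfaces that fail our condition.

Several ideas come from earlier work. Moving the projection in a Grassmannian goes back to Zariski and was developed by Shimada \cite{Sh}. Lemma \ref{lemProduct} is a local relative of the theorems of Oka--Sakamoto \cite{OS} and Hamm--L\^e \cite{HL}. The groups $\A_n(H,\rho)$ below are braid analogues of the groups of Rowen--Teicher--Vishne \cite{RTV} and Liedtke \cite{Li}, and we recognize them by the coordinatization argument familiar for groups graded by a root system. The abelianization of the group $H$ already appears, for simply connected smooth surfaces, in \cite{ADKY}.

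The paper is organized as follows. Subsections \ref{subNot} and \ref{subCond} give the notation and the condition. The main theorem and its corollaries are stated in Subsection \ref{subMain} and proved in Subsections \ref{subProof} and \ref{subCor}. Section \ref{secQuadric} contains the exceptional examples and a conjecture.

\section{Singular surfaces and fundamental groups}

\subsection{Notations for generic projections}\label{subNot}

Let $X\subset\pp^N$ be an irreducible surface of degree $n$ that spans $\pp^N$, and let $\phi:S\to X$ be its normalization. A \emph{cuspidal edge} of $X$ is the image of a curve along which $\phi$ is not an immersion. Fix a reduced curve $E\subset X$, possibly empty, that contains all cuspidal edges, and put $U=S_\reg-\phi^{-1}(E)$.

\begin{notation}
Let $f$ be a general linear projection to $\pp^2$, regarded as a map on $X$ or on $S$. Let $R\subset S$ be the closure of the ramification locus of $f|_U$, let $B=f(R)$, and let $C\subset S$ be the preimage of a general line at infinity. Put
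$$G=\pi_1(\C^2-B-f(E)),\qquad H=\pi_1(U-R-C).$$
We denote by $\rho,\lambda\in H$ meridians of $R$ and $C$, and by $\theta:G\to S_n$ the monodromy. We write ${}^ga=gag^{-1}$ and $[g,a]=gag^{-1}a^{-1}$.
\end{notation}

If $E$ is exactly the union of the cuspidal edges, then $B\cup f(E)$ is the branch curve of $f:S\to\pp^2$. If $X$ has isolated singularities, we may take $E=\emptyset$.

\begin{defi}
The group $\tB_n$ is the quotient of $B_n$ by the commutators of half-twists along two arcs with distinct ends that cross exactly once. The group $\tB_n^{(2)}$ consists of the pairs in $\tB_n\times\tB_n$ with equal permutations and equal degrees.
\end{defi}

We use the following facts for $n\ge4$ \cite[Lemmas 3.1, 3.3, 3.4]{ADKY}. Two half-twists $a,c\in\tB_n$ commute if they have no common end, and satisfy $aca=cac$ if they have one. The kernel $\widetilde P_{n,0}$ of $\tB_n\to S_n\times\Z$ has commutator subgroup of order two.

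\begin{defi}\label{defA}
For a group $H$, a central element $\rho\in H$ and $n\ge4$, the group $\A_n(H,\rho)$ has generators $t_{ij}(x)$, where $1\le i\ne j\le n$ and $x\in H$. Its relations, for distinct $i,j,k,l$, are
$$t_{ij}(x)=t_{ji}(\rho x^{-1}),\qquad {}^{t_{ij}(x)}t_{jk}(y)=t_{ik}(xy),\qquad [t_{ij}(x),t_{kl}(y)]=1 .$$
\end{defi}

We shall see in Lemma \ref{lemAbelian} that $\A_n(\Z,1)\simeq\tB_n$ and $\A_n(\Z^2,(1,1))\simeq\tB_n^{(2)}$.

\subsection{The condition on the surface}\label{subCond}

\begin{defi}\label{defSpecial}
The surface $X$ is \emph{special} if through its general point there passes a curve along which all tangent planes of $X$ lie in one $\pp^3$.
\end{defi}

\begin{remark}
Surfaces in $\pp^3$ and surfaces ruled by lines are special. There are two easy tests in the other direction.

(1) Let $(u,v)$ be local coordinates in which such a curve is $v=0$. Then $\phi_{uu}$ and $\phi_{uv}$ also lie in the $\pp^3$. So $X$ is not special if the linear forms generate $2$-jets at one smooth point. In particular, the quadratic re-embedding of any projective surface is not special.

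(2) If $N\ge4$, the $\pp^3$ must move with the curve. Differentiating its equations gives a further linear form that vanishes on the curve. So a special surface is covered by plane curves.
\end{remark}

\subsection{The structure of $G$}\label{subMain}

\begin{thm}\label{thmMain}
Let $X$ be an irreducible surface of degree $n\ge5$ that is not special, and let $E\subset X$ be any curve containing its cuspidal edges. Then $\rho$ and $\lambda$ are central in $H$, we have $H/\langle\rho,\lambda\rangle=\pi_1(U)$, and there is an exact sequence
$$\A_n(H,\rho)\longrightarrow G\longrightarrow\pi_1(\C^2-f(E))\longrightarrow1 .$$
The first map takes the set of generators bijectively onto the set of meridians of $B$, and its kernel is central. If $E=\emptyset$, it is an isomorphism:
$$\pi_1(\C^2-B)\simeq\A_n(H,\rho).$$
\end{thm}

For $E\neq\emptyset$ we do not compute the central kernel. It plays no part in the following two criteria.

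\begin{corollary}\label{corQuot}
Let $X$ be as in Theorem \ref{thmMain}. The fundamental group of the affine complement of the branch curve of $S\to\pp^2$ is a quotient of $\tB_n^{(2)}$ if and only if $X$ has no cuspidal edges and $\pi_1(S_\reg-C)$ is cyclic. The latter group is cyclic whenever $S_\reg$ is simply connected.
\end{corollary}

\begin{corollary}\label{corSolv}
Let $X$ and $E$ be as in Theorem \ref{thmMain}. Then $G$ is virtually solvable if and only if both $\pi_1(U)$ and $\pi_1(\C^2-f(E))$ are virtually solvable.
\end{corollary}

\begin{example}
Take $E=\emptyset$ and any non-special embedding of degree at least $5$.

(1) For a normal surface with simply connected smooth locus, $G$ is a quotient of $\tB_n^{(2)}$, whatever the singularities are.

(2) A singular Kummer surface is simply connected, but $\pi_1(S_\reg)=\Z^4\rtimes\Z/2$. Here $G$ is virtually solvable and is not a quotient of $\tB_n^{(2)}$.

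(3) Divide a product of two curves of genus two by the diagonal hyperelliptic involution. The quotient is a simply connected nodal surface, and $G$ is not virtually solvable.
\end{example}

\subsection{Proof of the main theorem}\label{subProof}

We first show that two properties of the meridians characterize $\A_n(H,\rho)$. We then verify both by degenerating a line of pencils of hyperplanes at a general point of $X$. Only the local group at that point has to be known, which is why the singularities of $X$ may be arbitrary.

\subsubsection{Groups with commuting meridians}

Suppose that $\theta:G\to S_n$ is a homomorphism and that $D\subset G$ is a conjugation-invariant set which is mapped onto the set of transpositions. Let $D_{ij}$ be the part of $D$ over $(i\,j)$, and $D_{i*}=\bigcup_jD_{ij}$. Let $K_I$ be generated by the elements of $D$ whose transposition avoids the set $I$. Then $K_i$ is normal in the stabilizer $G_i$ of $i$.

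The group $\A=\A_n(H,\rho)$ acts on $\Omega=H\times\{1,\dots,n\}$ by
\begin{equation}\label{eqMon}
t_{ij}(x):\quad(h,j)\mapsto(xh,i),\qquad(h,i)\mapsto(\rho x^{-1}h,j),
\end{equation}
all other points being fixed. Hence its generators are distinct, apart from the first relation. They form a conjugation-invariant set. Indeed, the relations cover all cases but conjugation of $t_{ij}(x)$ by $t_{ij}(y)^{\pm1}$, and for this we write $t_{ij}(x)={}^{t_{ik}(x)}t_{kj}(1)$. Consequently \emph{a homomorphism that is injective on the set of generators has central kernel}. This applies to the map $\A\to H\wr S_n$ given by (\ref{eqMon}).

\begin{lemma}\label{lemStab}
The map $\A/K_1\to\Omega$, $gK_1\mapsto g(1,1)$, is bijective. In particular $\A_1/K_1\simeq H$, with $t_{12}(1)^2$ corresponding to $\rho$.
\end{lemma}

\begin{proof}
The group $K_j$ fixes every coset lying over $j$. Put $\omega(h,j)=t_{j1}(h)K_1$ for $j\ne1$. Then $t_{kj}(y)\omega(h,j)=\omega(yh,k)$ for $j,k\neq1$, and therefore
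$$t_{1k}(x)\omega(yh,k)=t_{1j}(xy)t_{1k}(x)\omega(h,j)=t_{1j}(xy)\omega(h,j).$$
So $\omega(xh,1)=t_{1j}(x)\omega(h,j)$ is well defined. The same computation gives $t_{k1}(y)\omega(h,1)=\omega(yh,k)$. Thus $\omega$ is equivariant and $\omega(1,1)=K_1$, so $\omega$ is the inverse map.
\end{proof}

A \emph{Wirtinger presentation} is one whose relations have the form ${}^wa=a'$, with $a,a'$ generators and $w$ a word.

\begin{prs}\label{prsRec}
Let $n\ge4$, and let $(G,D,\theta)$ satisfy:
\begin{enumerate}
\item[(C)] elements of $D$ with disjoint transpositions commute;
\item[(T)] $K_1$ acts transitively on $D_{1*}$ by conjugation.
\end{enumerate}
Then there are a group $H'$, a central element $\rho'$ and a homomorphism $\A_n(H',\rho')\to G$ over $S_n$ that takes the generators bijectively onto $D$. If $G$ has a Wirtinger presentation with generators in $D$, this is an isomorphism.
\end{prs}

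\begin{proof}
\emph{Step 1: $K_{1j}$ is transitive on $D_{1*}-D_{1j}$.} By (T), two elements are joined by successive conjugations by elements of $D^{\pm1}$ avoiding $1$. By (C) we may assume that each step changes the second index. Suppose that two steps $b,b'$, starting at $c\in D_{1k}$, change it as $k\to j\to l$. If $l\ne k$, then $b'$ commutes with $c$, and we replace them by the single step ${}^{b'}b\in D_{kl}^{\pm1}$. If $l=k$, we first insert steps $e,e^{-1}$ between them, with $e\in D_{jm}$ and $m\notin\{1,j,k\}$. This removes all visits to $j$.

\emph{Step 2: the braid relation.} For $a\in D_{1j}$ and $e\in D_{1k}$ with $k\ne j$, put $\tau(a)={}^{ea}e\in D_{1j}$. The group $K_{1j}$ centralizes $D_{1j}$, so by Step 1 the element $\tau(a)$ does not depend on $e$. Thus $\tau$ is a $K_1$-equivariant self-map of $D_{1*}$, and it is onto by (T). Take $h\in D_{kl}$ with $l\notin\{1,j,k\}$, and put $e'={}^eh\in D_{1l}$. By (C),
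$${}^{\tau(a)}e'={}^{eaea^{-1}}h={}^{eae}h={}^{ae}h={}^ae'.$$
Computing $\tau$ with $e'$ gives $\tau^2=\tau$, so $\tau$ is the identity. Hence $eae=aea$ whenever the two transpositions share one index.

\emph{Step 3: coordinates.} For distinct $i,j,k$ define a product $D_{ij}\times D_{jk}\to D_{ik}$ by $a*c={}^ac={}^{c^{-1}}a$. It is bijective in each variable. By (C) it is associative whenever the four indices are distinct.

Choose $e_{1j}\in D_{1j}$ arbitrarily. For $i,j\ne1$ define $e_{ij}$ by $e_{1i}*e_{ij}=e_{1j}$, and then $e_{i1}$ by $e_{i1}*e_{1j}=e_{ij}$. Multiplication on the left by $e_{1i}$ shows that $e_{ij}*e_{jk}=e_{ik}$ for $i,j,k\ne1$. Multiplication on the right by $e_{jk}$ shows that $e_{i1}$ does not depend on $j$. Multiplication on the right by $e_{1k}$ gives $e_{ij}*e_{j1}=e_{i1}$. So $e_{ij}*e_{jk}=e_{ik}$ for all distinct indices.

Multiplication by these elements gives bijections $D_{ij}\to D_{ik}$ and $D_{ij}\to D_{kj}$, where we now regard the pairs as ordered. Changing one index from $j$ to $k$ and then to $l$ is the same as changing it from $j$ to $l$. Since $n\ge4$, opposite changes are therefore inverse to each other. Changes of the two indices commute when four distinct indices are involved. The ordered pairs, the changes, and these triangles and squares form the $2$-skeleton of the convex hull of the roots of $A_{n-1}$. This is a polytope of dimension at least $3$, so its $2$-skeleton is simply connected. We obtain a set $H'$ and compatible bijections $t_{ij}:H'\to D_{ij}$.

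By associativity, the product that $*$ induces on $H'$ is unaltered when one of $i,j,k$ is changed to a fourth index. So it is independent of the indices. It is associative and bijective in each variable, so $H'$ is a group.

Write $t_{ij}(x)=t_{ji}(\iota_{ij}(x))$. The identity ${}^c({}^ac)=a$ reads $y\,\iota_{ik}(xy)=\iota_{ij}(x)$. Hence $\iota_{ij}(x)=x^{-1}\rho_i$, with $\rho_i$ independent of $j$. Finally $x=\iota_{ji}\iota_{ij}(x)=\rho_i^{-1}x\rho_j$, so all $\rho_i$ equal one central element $\rho'$. This gives the homomorphism. It is injective on the conjugation-invariant set of generators, so every Wirtinger relation of $G$ lifts. This gives the inverse in the last assertion.
\end{proof}

\subsubsection{Tangencies at a general point}

From now on $X$ is as in Theorem \ref{thmMain}, so $N\geq4$. Let $V$ be the space of linear forms, and $C_s\subset S$ the divisor of $s\in V$. We use biduality, the trisecant lemma (a general secant of $X$ is not a trisecant), and the fact that the monodromy of general linear sections is $S_n$; for the last two see \cite[III.1]{ACGH}.

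\begin{lemma}
If $N\ge5$, a general projection of $X$ to $\pp^4$ is not special.
\end{lemma}

\begin{proof}
Suppose it is special. For general $x$, a general line in the $\pp^{N-3}$ of hyperplanes tangent at $x$ then contains a hyperplane tangent along a curve through $x$. So there is an irreducible family, of dimension at least $N-3$, of hyperplanes $s$ tangent along irreducible curves $\Gamma_s$ that cover $X$. The derivatives of $s$ in this family vanish on $\Gamma_s$. Hence $\Gamma_s$ lies in a plane.

If the curves form a one-parameter family, a general one has a family of tangent hyperplanes of dimension at least $N-4$. Then $X$ is special. Otherwise two general points lie on one of the curves, and $\deg\Gamma_s\le2$ by the trisecant lemma. Also $\Gamma_s^2\ge1$ on a resolution, so the Hodge index theorem gives $n\le4$.
\end{proof}

Such a projection does not change $S$, $U$ or the general map $f$. So we assume $N=4$.

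Since $X$ is not special, there is a curve $E'\subset X$ containing $E$, the singular locus of $X$, and the images of all multiple components of all $C_s$. Choose a finite set $S_0\subset S$ outside which $S$ is smooth and the Gauss map $y\mapsto T_y$ is defined, and which contains the preimages of the singular points of $E'$. Let $V_y\subset V$ be the pencil of forms vanishing on the plane $T_y$. A tangent direction at $x$ is \emph{asymptotic} if the quadratic parts of all members of $V_x$ vanish on it.

\begin{lemma}\label{lemGeneral}
Let $x\in S$ and $\sigma\in V_x$ be general.
\begin{enumerate}
\item[(a)] The hyperplane $\sigma$ avoids $\phi(S_0)$, is transverse to $E'$, and contains no $T_y$ with $y\ne x$. The curve $C_\sigma$ is irreducible and has a node at $x$.
\item[(b)] No nonzero member of $V_x$ has multiplicity at least $3$ at $x$.
\item[(c)] If $C_s$ is smooth at $x$ with asymptotic tangent direction, then $(C_s\cdot C_\sigma)_x=3$.
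\end{enumerate}
\end{lemma}

\begin{proof}
(a) The dual variety of $X$ is a hypersurface, since $X$ is not special. Everything except irreducibility follows from biduality. If the connected curve $C_\sigma$ is reducible, it is $C_1+C_2$ with $C_1C_2=1$. Both components move, so $C_i^2\ge0$. If $C_i^2=0$, then $C_i$ has degree one and $X$ is ruled. Otherwise the Hodge index theorem gives $C_1^2=C_2^2=1$ and $n=4$.

(b) Write $X$ locally as the graph of $(g_1,g_2)(u,v)$, where $g_1$ has nondegenerate Hessian. If (b) fails, then $\mathrm{Hess}\,g_2=h\,\mathrm{Hess}\,g_1$ for a function $h$. The symmetry of third derivatives forces $dh=0$, and then $X$ lies in a hyperplane.

(c) Choose coordinates centered at $x$ in which the field $\partial_u$ is asymptotic. In an affine chart, all members of $V$ satisfy one equation $s_{uu}=\alpha s_u+\beta s_v$. Here $\beta(x)\ne0$, since otherwise the $u$-curves are lines. Give $u,v$ the weights $1,2$. Up to scalars, the initial forms of $s$ and $\sigma$ are $v+\beta u^2/2$ and $uv+\beta u^3/6$. So $\sigma$ restricts to $-\beta u^3/3+\cdots$ on $C_s$.
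\end{proof}

For a pencil $P\in\Gr(2,V)$, let $P^\perp\subset\pp^4$ be its base plane and $Z(P)\subset S$ its zero scheme. A point $y\in Z(P)-S_0$ is a \emph{tangency} of $P$ if some nonzero $\sigma_y\in P$ lies in $V_y$. Away from $E'$ this means that $Z(P)$ is not reduced at $y$. Let $\Delta$ be the closure of the set of pencils with a tangency; it is an irreducible hypersurface. Let $\Delta_E$ be the hypersurface of pencils whose plane meets $E$.

The cotangent space of $\Gr(2,V)$ at $P$ is $P\otimes(V/P)^*$. We write $y$ also for evaluation at $y$, and record some conormal vectors to families of pencils.

If a tangency $y$ persists, differentiating $\sigma_y(y)=0$ gives the conormal vector $\sigma_y\otimes y$. The same holds if an intersection $y$ with $E'$ persists, where now $\sigma_y\in P$ is a member tangent to $E'$.

Suppose that a curvilinear point $y$ of length at least $3$ persists away from $E'$. Write $P=\langle s,\sigma_y\rangle$, with $s=v$ and $\sigma_y=cuv+c'v^2+\cdots$ in local coordinates. The first variation of $\sigma_y|_{C_s}$ is $\dot\sigma_y-cu\dot s$ modulo $u^2$, and it must vanish. This gives the conormal vectors
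\begin{equation}\label{eqCusp}
\sigma_y\otimes y,\qquad\sigma_y\otimes\partial_uy-c\,s\otimes y .
\end{equation}
Every decomposable tensor in their span has first factor $\sigma_y$.

\begin{lemma}\label{lemTypes}
There is a dense open set $S^*\subset S$ with the following property. Outside a set of codimension $3$ in $\Gr(2,V)$, a pencil $P$ with a tangency $x\in S^*$ has $Z(P)$ finite and disjoint from $S_0$, and is of one of the following types.
\begin{enumerate}
\item[(i)] The only tangency is $x$, of length $2$, and $P^\perp\cap E=\emptyset$.
\item[(ii)] There are exactly two tangencies $x,y$, both of length $2$. The forms $\sigma_x,\sigma_y$ are independent, and $P^\perp\cap E'=\emptyset$.
\item[(iii)] The only tangency is $x$, of length $3$. The form $\sigma_x$ has a node at $x$, and $P^\perp\cap E'=\emptyset$.
\item[(iv)] The only tangency is $x$, of length $2$. The plane $P^\perp$ meets $E$ in one point, where $\sigma_x$ is transverse to $E$.
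\end{enumerate}
\end{lemma}

\begin{proof}
The Grassmannian has dimension $6$, and families in which $x$ stays on a curve are removed by shrinking $S^*$. So it suffices to treat the general member of an irreducible $4$-dimensional family of pairs $(x,P)$ that dominates $S$. By dimension $P\ne V_x$, so $\sigma=\sigma_x$ is unique up to a scalar. The pairs $(x,\sigma)$ form a family of dimension $2$ or $3$.

Suppose the dimension is $2$. Then $P$ is general among the pencils that contain $\sigma$ and vanish at $x$. Since $x$ is an isolated singular point of $C_\sigma$, the hyperplane $\sigma$ moves in dimension $2$. If it contained a component of $E'$, that component would be a line and $\sigma$ a general hyperplane through it. This contradicts Bertini's theorem at $x$. So $C_\sigma$ is reduced and $P^\perp$ misses $E'$. Bertini's theorem and Lemma \ref{lemGeneral}(b) give type (i).

Suppose the dimension is $3$. Then Lemma \ref{lemGeneral}(a) applies to $\sigma$. In particular $Z(P)$ is finite and avoids $S_0$, and the pencils form a variety of codimension $2$.

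Assume that $Z(P)$ contains a point $y\ne x$ that is a tangency or lies over $E'$. Then $\sigma_y$ is independent of $\sigma$. So the conormal plane is spanned by $\sigma\otimes x$ and $\sigma_y\otimes y$, and up to scalars it contains no other decomposable tensor. Thus $\phi(y)$ is unique. By (\ref{eqCusp}) the length at $x$ is $2$. If $\phi(y)\notin E'$, the length at $y$ is $2$ for the same reason, and we have type (ii).

If $\phi(y)\in E'$, then no point $y'$ over $\phi(y)$ is a tangency. Otherwise our family would be dense in a component of the $4$-dimensional variety of pencils with a tangency over $E'$. We could then fix $y'$ and the member tangent there, and vary $\sigma$ among all forms vanishing at $y'$. This contradicts $\dot\sigma(x)=0$. So we have type (i) or (iv).

Assume finally that there is no such $y$, and that the length at $x$ exceeds $2$. Then $P^\perp$ is a general plane in $\sigma$ containing one of the two nodal tangents. If this tangent is not asymptotic, some member of $V_x$ has order $2$ on the corresponding branch, so the length is $3$. If it is asymptotic, use Lemma \ref{lemGeneral}(c). This is type (iii).
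\end{proof}

\subsubsection{Local fundamental groups}

In the next lemma all spaces are germs at the origin, and all fundamental groups are local.

\begin{lemma}\label{lemProduct}
Let $\kappa:\C^a\to\C^b$ be holomorphic, with $a\geq2$. Let $\mathcal D\subset\C^b$ and $\mathcal E\subset\C^a$ be hypersurfaces, where $\mathcal E$ may be empty. Suppose that, outside a set of codimension $3$, each point of $\kappa^{-1}\mathcal D$ satisfies one of the following.
\begin{enumerate}
\item $\mathcal D$ is smooth at its image and $\kappa$ is transverse to $\mathcal D$. The hypersurface $\mathcal E$ is absent, or is smooth and transverse to $\kappa^{-1}\mathcal D$.
\item $\mathcal D$ is the product of a node or a cusp with a smooth germ, $\kappa$ is transverse to its singular locus, and $\mathcal E$ is absent.
\end{enumerate}
Then the natural map
$$\pi_1(\C^a-\kappa^{-1}\mathcal D-\mathcal E)\longrightarrow\pi_1(\C^b-\mathcal D)\times\pi_1(\C^a-\mathcal E)$$
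is an isomorphism.
\end{lemma}

\begin{proof}
Let $\mathcal H=\{(m,c):\kappa(m)+c\in\mathcal D\text{ or }m\in\mathcal E\}\subset\C^a\times\C^b$. The group on the right is that of the complement of $\mathcal H$, and the map is induced by the inclusion of $\{c=0\}$.

Take general linear coordinates $m=(y,t,e)$, with $y,t\in\C$. Then $\mathcal H$ is given by a Weierstrass polynomial in $y$ that is reduced on the plane $e=c=0$. We work in arbitrarily small polydiscs, in which the radius for $t$ is much smaller than that for $y$, and the radii for $e,c$ are much smaller again. Let $\Pi_{e,c}$ be the complement of $\mathcal H$ in the bidisc with $(e,c)$ fixed.

A fixed disc $t=t_0\neq0$ is transverse to $\mathcal H$ for all $(e,c)$, and by van Kampen's theorem it carries generators of $\pi_1(\Pi_{e,c})$. Over the complement $T$ of a hypersurface in the parameter polydisc, the spaces $\Pi_{e,c}$ form a fiber bundle. A point near the boundary of the disc gives a section, and the monodromy fixes the generators. So the total space has fundamental group $\pi_1(\Pi_{e,c})\times\pi_1(T)$. Restoring the missing fibers kills exactly the second factor. Thus a general $\Pi_{e,c}$ has the same fundamental group as the complement of $\mathcal H$. By the same argument, a general $\Pi_{e,0}$ has the same fundamental group as the complement in $\{c=0\}$.

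For general $e$, the bidisc at $(e,0)$ avoids the exceptional set and is transverse to the other strata. So $\kappa^{-1}\mathcal D$ cuts on it a curve with nodes and cusps, which meets $\mathcal E$ transversally at smooth points. By the transversality hypotheses this configuration is stable under small changes of $c$. Hence $\Pi_{e,0}$ is isotopic to a general $\Pi_{e,c}$, and the lemma follows.
\end{proof}

For a zero-dimensional complete intersection germ, let $\Gamma$ be the fundamental group of the complement of the discriminant in its miniversal deformation. For a curvilinear germ of length $m$ we have $\Gamma=B_m$. The next lemma should be compared with the local group $\tB_4$ of a $4$-point in \cite{Mo2,Ro}.

\begin{lemma}\label{lemVersal}
For the germ $uv=u^p+v^q=0$ with $p,q\ge2$, the group $\Gamma$ is a quotient of $\tB_m$, $m=p+q$. Its meridians are the images of the half-twists, compatibly with the permutations.
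\end{lemma}

\begin{proof}
The deformation is weighted homogeneous:
$$uv=\alpha,\qquad u^p+\dots+a_1u+a_0+b_1v+\dots+v^q=0 .$$
For $\alpha\ne0$ we eliminate $v$ and obtain a cyclic cover of the space of $m$ distinct points of $\C^*$. Its fundamental group is generated by the braids of total winding number zero and a meridian $\tau$ of $\{\alpha=0\}$. The braid $\tau$ is the twist about a circle separating the $q$ small roots from the $p$ large ones. It is trivial in $\Gamma$. The braids of winding number zero are generated by the half-twists along the sides of an $m$-gon surrounding $0$ \cite{KP}.

Put the roots at $0<r_1<\dots<r_m$, and let $\xi_i=[r_i,r_{i+1}]$. Slide the ends of $\tau(\xi_q)$ along the other segments to $r_1$ and $r_m$. The resulting arc closes the chain of segments to such an $m$-gon. Since $\xi_q$ and $\tau(\xi_q)$ have the same half-twist in $\Gamma$, the half-twists of the $\xi_i$ generate $\Gamma$. So $\Gamma$ is a quotient of $B_m$.

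Let $\eta$ join $r_{q-1}$ to $r_{q+2}$, passing above $r_q$ and below $r_{q+1}$. It crosses $\xi_q$ once, while one of the arcs $\tau^{\pm1}(\eta)$ is isotopic to an arc disjoint from $\xi_q$. Hence the half-twists of $\eta$ and $\xi_q$ commute in $\Gamma$. All pairs of arcs crossing once are conjugate in $B_m$, so $\Gamma$ is a quotient of $\tB_m$. The discriminant is irreducible, so all meridians are conjugate.
\end{proof}

\subsubsection{Moving the projection}

Let $M$ be the variety of flags $P\subset W\subset V$ with $\dim P=2$ and $\dim W=3$. The fiber of $M\to\Gr(3,V)$ over a general net $W$ is the target plane of the projection defined by $W$. We pull $\Delta$ and $\Delta_E$ back to $M$; they cut this plane in $B$ and $f(E)$.

Choose a hypersurface in $\Gr(3,V)$ outside which the nets are general and the complements of these curves form a fiber bundle. By Artin's theorem on good neighborhoods \cite{Ar}, we may enlarge it so that its complement is aspherical. Let $\Sigma\subset M$ be its preimage, and put $M^\circ=M-\Delta-\Delta_E-\Sigma$.

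Let $\hG$ be the fundamental group of the $\C^*$-bundle $\bigwedge^2P-0$ over $M^\circ$. Over a fixed $W$, this bundle is the complement in $\bigwedge^2W=\C^3$ of the cone over $B\cup f(E)$. Its fundamental group is $G$, by Zariski's theorem on general plane sections. As the base is aspherical, \emph{$G$ is a normal subgroup of $\hG$}. The set $D$ of meridians of $B$ is one conjugacy class of $\hG$. The monodromy $\theta$ extends to a surjection $\hG\to S_n$, so $D$ maps onto the transpositions.

By the \emph{group of} a connected subset of $M^\circ$ we mean the image in $\hG$ of the fundamental group of the bundle over it. The class of the fiber $\C^*$ is central, and we omit it from lists of generators.

A meridian of $\Delta$ or $\Delta_E$ is given by a path to a general point of that divisor. Its \emph{support} is the set of sheets that tend along this path to the tangency or to $\phi^{-1}(E)$, respectively. For an element of $D$ it is the support of the transposition.

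\begin{lemma}\label{lemLocal}
Let $(P,W)\in M$ have $Z(P)$ finite and a tangency $x\in S^*$ that is not a base point of $W$. Let $\Delta_x$ be the branch of $\Delta$ formed by the tangencies near $x$. Then the local fundamental group of $M^\circ$ at $(P,W)$ is a product $\Gamma\times\Gamma'$. Here $\Gamma$ is the group of the germ $(Z(P),x)$ and is generated by the meridians of $\Delta_x$. The group $\Gamma'$ is generated by all other meridians, and it fixes the sheets near $x$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemProduct} to the classifying map $\kappa$ of the germ and to the discriminant $\mathcal D$. For $\mathcal E$ take the union of $\Sigma$, $\Delta_E$ and the other branches of $\Delta$. Lemma \ref{lemTypes} and the independence of the conormal vectors listed before it give the hypotheses away from $\Sigma$.

To treat $\Sigma$, write $W=P+\C s_0$. Restriction of covectors to the fiber of $M\to\Gr(3,V)$ is contraction with $s_0$. At a point of type (i) it sends $\sigma_x\otimes x$ to $s_0(x)\sigma_x\ne0$. So $\Delta_x$ is submersive over $\Gr(3,V)$ there, and outside codimension $3$ it meets $\Sigma$ transversally at smooth points. For types (ii)--(iv) and general $s_0$, contraction is injective on the conormal plane; for (iii) this uses $c\neq0$ in (\ref{eqCusp}). So every component of these strata dominates $\Gr(3,V)$, and meets $\Sigma$ in codimension $3$.
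\end{proof}

For $\sigma\in I\subset V$ with $\dim I=3$ and $s_0\notin I$, consider the line
$$\Lambda(\sigma,I,s_0)=\{(P,P+\C s_0):\sigma\in P\subset I\}\subset M .$$
We write $\Lambda^\circ=\Lambda\cap M^\circ$. For a line $\ell\subset\pp^4$, let $I_\ell$ be the space of forms vanishing on it.

\begin{lemma}\label{lemLimit}
Let $x\in S$ be general and $\ell$ any tangent line at $x$. Then choose $\sigma\in V_x$ general and $s_0$ with $s_0(x)\ne0$. Let $\Lambda_k$ be lines that meet $M^\circ$ and converge to $\Lambda_0=\Lambda(\sigma,I_\ell,s_0)$. For infinitely many $k$ the following holds at a suitable base point of $\Lambda_k^\circ$.

Any two sheets near $x$ are exchanged by some $a\in D$ with this property: $\pi_1(\Lambda^\circ_k)$ has a standard system of generators, one for each puncture, each of which lies together with $a$ in the image of a local group $\Gamma\times\Gamma'$. Here $\Gamma$ is $B_2$, $B_3$ or a quotient of some $\tB_m$, and $a$ is a half-twist in $\Gamma$.
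\end{lemma}

\begin{proof}
Since $C_\sigma$ is irreducible, $Z(P)$ is finite along $\Lambda_0$. So Lemma \ref{lemLocal} applies at all points of $\Lambda_0$. At the point $q_0$ where $P=V_x$, the germ at $x$ is as in Lemma \ref{lemVersal}. At all other points it is curvilinear of constant length. This length is $3$ if $\ell$ is asymptotic, by Lemma \ref{lemGeneral}(c). Otherwise it is $2$, because $\ell$ is not tangent to $C_\sigma$.

After passing to a subsequence, the punctures of $\Lambda_k$ converge to finitely many points $m_i\in\Lambda_0$. Join a general base point to the $m_i$ by disjoint paths whose interiors avoid $q_0$. Cover the paths by chains of balls that compute the local groups, and choose a smaller such ball in each consecutive overlap. Wherever the length at $x$ is constant, an inclusion of balls induces an isomorphism of the factors $\Gamma$. So a half-twist $a$ in the factor $\Gamma$ at the base point is transported along each path to a meridian of $\Delta_x$ at $m_i$.

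For large $k$ there are nearby paths in $\Lambda_k^\circ$ through the same balls. Take generators that follow these paths and then stay in the ball around $m_i$.
\end{proof}

We use a standard fact \cite[Lemma 1.5]{No}: a dominant morphism of smooth connected varieties with irreducible general fiber is surjective on $\pi_1$. Suppose that the total space of a family of punctured lines maps in this way to a finite cover of $M^\circ$. Then the group of a general member is normal in the corresponding subgroup of $\hG$.

\begin{prs}\label{prsC}
An element of $D$ commutes with every meridian of $\Delta$ or $\Delta_E$ whose support is disjoint from its own.
\end{prs}

\begin{proof}
\emph{A normal subgroup.} Let $x_1,x_2\in S$ be general, with secant line $\ell$. Let $\sigma_i\in I_\ell$ be the member tangent at $x_i$, and put $Q=\langle\sigma_1,\sigma_2\rangle$. Consider the lines $\Lambda(\sigma,I_\ell,s_0)$ with $\sigma\in Q$ general. On such a line $x_1$ and $x_2$ are simple points of $Z(P)$, except at $P=Q$.

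A general flag with two marked sheets determines $\sigma$, since $\C\sigma=P\cap Q$. The remaining choice of $s_0\in W-P$ is irreducible. So the group $F$ of a general line of this family is normal in the subgroup $\hG_{12}$ that fixes both marked sheets.

\emph{The group $F$ centralizes $D_{12}$.} Let $x$ be general. In the deformation space of $(Z(V_x),x)$, the locus with two double points has codimension $2$, and its closure contains the origin. The preimage of this closure in $\Gr(2,V)$ has codimension at most $2$ at $V_x$. By Lemma \ref{lemTypes}, it contains a $4$-dimensional family of pencils of type (ii) that accumulate at $V_x$, with both tangencies $x_1,x_2$ tending to $x$.

By Lemma \ref{lemGeneral}(a), a general tangent plane meets $X$ in a finite set. So, over a dense open set of points $x_1$, the pairs $x_1\ne x_2$ with $\phi(x_2)\in T_{x_1}$ form a set of dimension at most $2$. Its closure misses the general point $(x,x)$ of the diagonal. Hence each of our pencils is determined by $(x_1,x_2)$ and equals $\langle\sigma_1,\sigma_2\rangle$. The pairs $(x_1,x_2)$ therefore move in dimension $4$.

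We conclude that the general $Q$ has type (ii), and that there is a sequence of general pairs tending to $(x,x)$ with $Q\to V_x$. We may assume that their secants converge to a tangent line at $x$. Choose general members of the pencils $Q$ that converge to a general member of $V_x$, and choose general forms $s_0$ with a limit that does not vanish at $x$.

Apply Lemma \ref{lemLimit}, with $a$ exchanging $x_1$ and $x_2$. The generator at the puncture $Q$ is redundant. Each other generator is, in its local group, a product of elements of $\Gamma'$ and of half-twists in $\Gamma$ that fix $x_1$ and $x_2$. These commute with $a$, since half-twists without a common end commute in $\tB_m$. Thus $F$ centralizes $a$. The group $\hG_{12}$ is transitive on $D_{12}$, because $D$ is a conjugacy class and $a$ exchanges its own two sheets. By normality $F$ centralizes $D_{12}$.

\emph{Meridians in $F$.} Let $b$ be a meridian of $\Delta$ or $\Delta_E$ whose support avoids the two marked sheets. At the end of its path, let $y$ be the tangency or the point on $E$, and let $x_1,x_2$ be the limits of the marked sheets. Suppose first that $y,x_1,x_2$ are not collinear. Then $\sigma_y\otimes y$ is nonzero on the plane $\{P\subset I_\ell\}$. So the corresponding divisor in the space of marked pencils dominates $S\times S$, and cuts a curve on the general such plane.

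No component of this curve is a line through $Q$. Indeed, along a line $\{P\ni\sigma'\}$ the conormal condition gives $\sigma_y=\sigma'$, while $y$ moves. So $\sigma'$ contains a component of $E$ or is tangent along a curve. In both cases it contains a component of $E'$. If $\sigma'\in Q$, then $Q^\perp$ meets $E'$, which is impossible for type (ii). Hence the divisor meets the general line of our family transversally, and its meridians lie in the normal subgroup $F$.

Thus $b$ centralizes $D_{ij}$ whenever the sheets $i,j$ lie outside its support and tend to points on different lines through $y$. At least two such lines occur. For $\Delta_E$ this is because $X$ is not a cone, so that its projection from $y$ is a surface of degree at least $2$. For $\Delta$, a general tangent line at $y$ meets $X$ nowhere else. So the other $n-2$ points move over all of $S$, and the trisecant lemma applies.

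If $i,j$ belong to the same line, take a sheet $k$ on another one. Then $b$ centralizes $D_{ik}$ and $D_{kj}$, and the group they generate contains $D_{ij}$.
\end{proof}

\begin{prs}\label{prsT}
The group $K_1$ is transitive on $D_{1*}$.
\end{prs}

\begin{proof}
Consider all lines $\Lambda(\sigma,I,s_0)$ with a marked point $x'\in S$ at which $I$ vanishes. The group $F$ of a general one is normal in the stabilizer $\hG_1$ of the marked sheet. Such a line has exactly one puncture at which $x'$ is a tangency, and this is a general point of $\Delta$.

These punctures form a section of the family over a dense open set of parameters. So $\hG_1$ is generated by $F$ and the loops near this section. Those loops lie in a punctured tubular neighborhood of the smooth part of $\Delta$, so they centralize an element of $D_{1*}$. Since $\hG_1$ is transitive on $D_{1*}$, so is $F$.

The line $\Lambda_0$ of Lemma \ref{lemLimit}, marked at $x$, is a limit of general lines of this family. Apply that lemma with an element $a$ that moves the marked sheet. In $B_m$, the stabilizer of one end of a half-twist $a$ is generated by $a^2$ and by half-twists that avoid this end. The factor $\Gamma'$ centralizes $a$. Hence $F\subset K_1Z$, where $Z$ is the centralizer of $a$ in $\hG_1$. So the $K_1$-orbit of $a$ is all of $D_{1*}$.
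\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Propositions \ref{prsRec}, \ref{prsC} and \ref{prsT}, there is a homomorphism $\A=\A_n(H',\rho')\to G$ that takes the generators bijectively onto $D$. Its kernel is therefore central. Its image $\langle D\rangle$ is the kernel of $G\to\pi_1(\C^2-f(E))$. The Zariski--van Kampen theorem gives a Wirtinger presentation of $G$ by meridians, so the homomorphism is an isomorphism when $E=\emptyset$. It remains to identify $(H',\rho')$.

We extend the action (\ref{eqMon}) on $\Omega=H'\times\{1,\dots,n\}$ to $G$. Write $\bar a$ for the permutation given by $a\in D$. Let $u$ be a meridian of $f(E)$ with support $J$. We saw in the proof of Proposition \ref{prsC} that there are two sheets $k,l\notin J$. For $i\ne k$ identify $(h,i)$ with $t_{ik}(h)\in D$. Let $\bar u$ act on these points by conjugation by $u$, and trivially over $k$. By Proposition \ref{prsC}, $\bar u$ is trivial outside $J$. Moreover
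\begin{equation}\label{eqU}
\bar u\,\bar a\,\bar u^{-1}=\overline{{}^ua}\qquad(a\in D).
\end{equation}
Indeed, if $a$ avoids $k$, then $\bar a$ also acts by conjugation. If $a\in D_{kl}$, the supports are disjoint. Every other $a$ is a conjugate of an element of the second kind by one of the first.

Since $\A$ is transitive on $\Omega$, the permutation $\bar u$ is the only one that satisfies (\ref{eqU}) and is trivial outside $J$. The two sides of a van Kampen relation are given by isotopic paths, so they have the same support. By uniqueness the relation holds for the permutations. Thus $G$ acts on $\Omega$.

Lifting loops to the first sheet gives a surjection $G_1\to H$. Its kernel $K_1^+$ is generated by the meridians of $B$ and $f(E)$ whose support avoids $1$. They fix $(1,1)$, so we have maps
$$\A/K_1\longrightarrow G/K_1^+\longrightarrow\Omega .$$
The composite is bijective by Lemma \ref{lemStab}. Every meridian is conjugate under $\langle D\rangle$ to one in $K_1^+$, so $G=\langle D\rangle K_1^+$ and the first map is onto. Hence it is bijective, and
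$$H'\simeq\A_1/K_1\simeq G_1/K_1^+=H.$$
The element $\rho'$ corresponds to the square of an element of $D_{1*}$, which lifts to a meridian of $R$. So all meridians of $R$ equal one central element $\rho$. The element $\lambda$ is the lift of a meridian of the general line at infinity, which is central in $G$. Finally, $\rho$ and $\lambda$ normally generate the kernel of $H\to\pi_1(U)$.
\end{proof}

\subsection{Proofs of the corollaries}\label{subCor}

\begin{proof}[Proof of Corollary \ref{corSolv}]
The group $\pi_1(\C^2-f(E))$ is a quotient of $G$, and $\pi_1(U)$ is a quotient of $G_1$. This gives necessity. Conversely, $H$ is a central extension of $\pi_1(U)$, and $\A_n(H,\rho)$ is a central extension of a subgroup of $H\wr S_n$. Virtual solvability is preserved by extensions, so Theorem \ref{thmMain} gives sufficiency.
\end{proof}

For $\A=\A_n(H,\rho)$, let $\A^0$ be the kernel of $\A\to S_n\times\Z$, where every generator has degree $1$. All generators are conjugate, so $\A^{\rm ab}=\Z$ and $[\A,\A]/\A^0$ is the alternating group. Put $u_{ij}(x)=t_{ij}(x)t_{ij}(1)^{-1}$.

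\begin{lemma}\label{lemAbelian}
Let $H$ be abelian. Then (\ref{eqMon}) identifies the abelianization of $\A^0$ with $\{(h_i)\in H^n:\prod h_i=1\}$. The commutator subgroup of $\A^0$ is central in $\A$, and is generated by the elements $c(x,y)=[u_{12}(x),u_{13}(y)]$. These are bimultiplicative and antisymmetric, and $c(x,x)=c(x,\rho)$. Moreover
$$\A_n(\Z,1)\simeq\tB_n,\qquad\A_n(\Z^2,(1,1))\simeq\tB_n^{(2)} .$$
\end{lemma}

\begin{proof}
Modulo the normal subgroup generated by the elements $t_{ij}(x)t_{ij}(y)^{-1}$, the squares of the generators become one central element, with quotient $S_n$. So these elements, which form a conjugation-invariant set, generate $\A^0$.

Conjugation by $u_{ik}(h)$ sends $t_{ij}(x)$ to $t_{ij}(hx)$. Modulo $[\A^0,\A^0]$ we get $t_{ij}(hx)t_{ij}(h)^{-1}=u_{ij}(x)$. So in this quotient $u_{ij}$ is multiplicative, $u_{ji}=u_{ij}^{-1}$, and
$$u_{ik}(x)=[u_{ij}(x),t_{ik}(1)]=u_{ij}(x)u_{jk}(x).$$
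Since $u_{ij}(x)$ acts by $x$ over $i$ and by $x^{-1}$ over $j$, the first assertion follows. Hence $[\A^0,\A^0]$ acts trivially on $\Omega$ and is central. The commutator pairing is then bimultiplicative and $S_n$-invariant, and it is trivial on elements $u_{ij}$, $u_{kl}$ with distinct indices. This gives generation by the $c(x,y)$, and antisymmetry.

Let $a=t_{12}(1)$. Modulo the center, $a^2=u_{14}(\rho)t_{24}(1)^2$. Therefore
$$c(x,\rho)=[u_{13}(x),a^2]=t_{12}(x)^2a^{-2}=u_{12}(x)u_{12}(x^{-1}).$$
Conjugation by $u_{13}(x)$ sends $u_{12}(x^{-1})$ to $u_{12}(x)^{-1}$. So the last product is also $c(x,x)$.

The half-twists of $\tB_n$ satisfy (C). They satisfy (T), since the braid relation gives $c={}^ba$ with $b={}^ac$. The group $\tB_n$ has a Wirtinger presentation. The stabilizer of the first strand is, modulo $K_1$, infinite cyclic on the square of a half-twist, as the linking number shows. Proposition \ref{prsRec} and Lemma \ref{lemStab} give $\tB_n\simeq\A_n(\Z,1)$.

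The two projections of $\Z^2$ now give a map $\A_n(\Z^2,(1,1))\to\tB_n^{(2)}$ over $S_n\times\Z$. The induced map $\A^0\to\widetilde P_{n,0}\times\widetilde P_{n,0}$ of nilpotent groups is an isomorphism on abelianizations, so it is onto. If $\rho,\mu$ is a basis of $\Z^2$, then $[\A^0,\A^0]$ is generated by $c(\rho,\rho)$ and $c(\mu,\mu)$. It has order at most $4$ and maps onto a group of order $4$. So the map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corQuot}]
Put $\A=\A_n(\Z^2,(1,1))\simeq\tB_n^{(2)}$. If $X$ has a cuspidal edge, the branch curve is reducible. The abelianization of its group then has rank at least $2$, so the group is not a quotient of $\A$.

Otherwise take $E=\emptyset$. Then $G=\A_n(H,\rho)$ and $H/\langle\rho\rangle=\pi_1(S_\reg-C)$. If $S_\reg$ is simply connected, this quotient is generated by $\lambda$. Whenever it is cyclic, there is a surjection $\Z^2\to H$ sending $(1,1)$ to $\rho$, and hence a surjection $\A\to G$.

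Conversely, let $\psi:\A\to G$ be any surjection, and suppose that $H/\langle\rho\rangle$ is not cyclic. The group $\A^0$ is nilpotent and the alternating group is simple, so $\psi(\A^0)=G^0$. Thus $H$, which is a quotient of $G^0$, is finitely generated and nilpotent. So $H/\langle\rho\rangle$ maps onto $(\Z/p)^2$ for some prime $p$.

Let $L$ be a nonabelian group of order $p^3$, so that $L/Z(L)=(\Z/p)^2$. Formula (\ref{eqMon}), with arbitrary lifts to $L$, defines a homomorphism from $G$ to
$$(L\wr S_n)\big/\{(c_i)\in Z(L)^n:\textstyle\prod c_i=1\}.$$
In this group, two elements of $L^n$ lying over $(x_i),(y_i)\in((\Z/p)^2)^n$ have commutator $\sum_i\det(x_i,y_i)\in\Z/p$. Hence the image of $G^0$ is not abelian.

On the other hand, $[\A^0,\A^0]$ is generated by the elements $c(x,x)=[u,{}^tu]$, with $u=u_{12}(x)$ and $t$ a generator over $(2\,3)$. The element $t^2$ lies in a solvable normal subgroup, so the permutation $s$ of $\psi(t)$ satisfies $s^2=1$. The image of $c(x,x)$ thus has the form $\sum_i\det(x_i,x_{s(i)})$, which is zero. This is a contradiction.
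\end{proof}

\section{Surfaces on a quadric cone}\label{secQuadric}

Smooth hypersurfaces and rational scrolls are the classical examples in which $G$ is a braid group (see \cite[Section 4]{ADKY}). One might hope to replace Definition \ref{defSpecial} by excluding only hypersurfaces and ruled surfaces. For singular surfaces this is not possible.

\begin{thm}
Let $k\ge3$ be odd, and let $X\subset\pp^4$ be the intersection of the quadric $x_0x_2=x_1^2$ with a general hypersurface of degree $k$. Then $X$ has $k$ nodes and no other singularities, it is not ruled, and $X_\reg$ is simply connected. The group $\pi_1(\C^2-B)$ contains a nonabelian free group.
\end{thm}

\begin{proof}
The nodes are the points of $X$ on the vertex line of the quadric. The canonical sheaf is $\mathcal O_X(k-3)$, so $X$ is not ruled. The smooth locus of the quadric is a vector bundle over a conic $\pp^1$. So $X_\reg$ is simply connected, by the Lefschetz theorem for general sections of smooth quasi-projective threefolds \cite{GM}.

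Let $l\subset\pp^2$ be the image of the vertex line. The fiber plane of $f$ over a point outside $l$ meets the quadric in a conic, which maps isomorphically to $\pp^1$. Hence each point of $\pp^2-B-l$ gives $2k$ distinct points of $\pp^1$. The homology of the double cover branched at these points gives a homomorphism
$$\pi_1(\pp^2-B-l)\longrightarrow Sp_{2k-2}(\Z)/\{\pm1\}.$$

Near a general point of $l$ the conic has the form $x_0x_2=\epsilon^2$, where $\epsilon$ is a local equation of $l$. The coordinate on $\pp^1$ is $x_0/\epsilon=\epsilon/x_2$. So $k$ of the points have order $\epsilon$ and the other $k$ have order $\epsilon^{-1}$. The monodromy around $l$ is therefore the square of the twist about a circle enclosing $k$ points. Since $k$ is odd, it lifts to a twist about a separating curve, which acts trivially on homology. Thus the homomorphism descends to $\pi_1(\pp^2-B)$.

The meridians of $B$ act by half-twists, which lift to transvections. Two meridians whose transpositions share one index give transvections along classes with odd intersection number. The squares of these transvections generate a free group of rank two.
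\end{proof}

For $k=3$ this is a sextic $K3$ surface with three nodes. A smooth complete intersection of the same type has group $\tB_6$ \cite{Ro}. The quadratic re-embedding of the nodal surface also has a virtually solvable group, by Corollary \ref{corSolv}.

Theorem \ref{thmMain} says nothing about special surfaces. We expect that, in codimension at least two, the quadric of rank three is the only source of exceptions that are not ruled. We have not proved this.

\begin{conjecture}
Let $X\subset\pp^N$, $N\ge4$, be a nondegenerate irreducible surface of degree $n\ge5$ without cuspidal edges. Suppose that $X$ is not ruled by lines and, if $N=4$, that it lies on no quadric of rank three. Then $\pi_1(\C^2-B)\simeq\A_n(H,\rho)$.
\end{conjecture}

\end{document}
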